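\documentclass[10pt]{amsart}
\usepackage[margin=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{convention}[lemma]{Convention}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\HP}{\mathbf{H}P}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BSpin}{\mathrm{BSpin}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MTSpin}{\mathrm{MTSpin}}
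\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\sech}{sech}

\title{The Atiyah-Bott-Shapiro orientation of $\MTSpin(4)$ is surjective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the map $\pi_*\Sigma^d\MTSpin(d)\to\pi_*\ko$ is surjective
precisely when $d\geq 4$. This removes the restrictions on degrees and primes
from computations of Botvinnik, Ebert and Randal-Williams. Using Toda brackets
in two small Thom spectra, we construct a section of
$\Omega^\infty_0\MTSpin(4)\to\BSp$ at every prime. We also prove that their
numbers $A(m,2)$, which are greatest common divisors of products of Bernoulli
numerators, are all equal to $1$. This had been checked by computer for
$m\leq 45401$. We give applications to vector fields, to families of
$4$-manifolds, and to secondary Rosenberg indices.
\end{abstract}

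\maketitle

\section{Introduction}

The spin bordism spectrum is filtered by the shifted Madsen-Tillmann spectra
$X_d=\Sigma^d\MTSpin(d)$. We determine the stage of this filtration at which
the Atiyah-Bott-Shapiro orientation becomes surjective.

\begin{theorem}\label{surj}
The composite $\pi_*X_d\to\pi_*\MSpin\to\pi_*\ko$ is surjective if and only if
$d\geq4$.
\end{theorem}

The map $X_d\to\ko$ is the universal index of a family of Dirac operators on
$d$-manifolds. The problem of finding its image on homotopy groups was taken up
by Botvinnik, Ebert and Randal-Williams in \cite[Section 5]{berw}, and their
computations underlie Theorems A and D--G of that paper. For $d=2n\geq6$, they
obtained surjectivity rationally, onto the groups of order two, and integrally
in a range of degrees growing linearly with $d$. In general, they bounded the
odd part of the index of the image in $\pi_{4m}\ko$ by
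\begin{equation}\label{Amn}
A(m,n)=\gcd\{c_{m_1}\cdots c_{m_n} : m_i\geq0,\ m_1+\dots+m_n=m\}.
\end{equation}
Here $c_0=1$ and $c_i=(2^{2i-1}-1)\Num(|B_{2i}|/2i)$ for $i\geq1$, where
$B_2=1/6$, $B_4=-1/30,\dots$ are the Bernoulli numbers. They observed that a
prime $p>2m+2$ dividing $A(m,n)$ would obstruct surjectivity, and reported a
computer verification that $A(m,2)=1$ for $m\leq45401$. To our knowledge,
surjectivity in all degrees was not known for any $d$.

Our method comes from Devalapurkar's work on the string orientation
\cite{dev}, which builds on ideas of Mahowald and Hopkins. To show that an
orientation is surjective, he restricts it to a much smaller Thom spectrum in
which suitable elements of the stable stems vanish. Toda brackets on these
elements lift ring generators up to $p$-local units, and products lift
everything else. For $\ko$, the Thom spectrum is one over $\Omega S^5$, and the
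brackets are $\langle8,\nu,1\rangle$ and $\langle4,4\sigma,1\rangle$.

The spectrum $X_d$ is not closed under products, so we have to lift infinitely
many generators directly. We use Thom spectra over $\CP^\infty$ and
$\HP^\infty$, and in each we form one bracket whose source is a whole
projective space. This leads to a stronger result.

\begin{theorem}\label{main}
For every prime $p$, the map
$\Lambda:\Omega^\infty_0\MTSpin(4)\to\Omega_0^\infty\Sigma^{-4}\KO=\BSp$
induced by the orientation has a homotopy section after localization at $p$.
\end{theorem}

The sections are maps of spaces, and we do not claim that they come from an
integral section. For comparison, the splitting in \cite[Theorem F]{berw}
requires $p$ to be an odd regular prime dividing no number $2^{2i-1}-1$. To
reach the other odd primes, we settle the arithmetic problem described above.

\begin{theorem}\label{gcd}
We have $A(m,2)=1$ for all $m\geq0$. Hence $A(m,n)=1$ for all $n\geq2$.
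\end{theorem}

Section \ref{warmup} treats low degrees and reduces Theorem \ref{surj} to
Theorem \ref{main}. Section \ref{defining} constructs the brackets. We prove
Theorem \ref{main} at the prime $2$ in Section \ref{two}. Section \ref{odd}
contains the proof of Theorem \ref{gcd}, followed by the odd-primary case of
Theorem \ref{main}. Applications are in Section \ref{apps}.

Several ingredients have earlier sources. Extracting Bernoulli numbers from
$\psi^k-1$ on a Thom spectrum goes back to Adams \cite{adams}. The bracket over
$\CP^\infty$ is a version of the construction of Madsen and Schlichtkrull
\cite{ms} that is used in \cite{berw}. The proof of Theorem \ref{gcd} combines a
reciprocity argument of the kind familiar from Dedekind sums with Carlitz's idea
\cite{carlitz} of applying Hadamard's inequality to a determinant of
$L$-values. This plan was suggested by Harder's theorem on the denominator of
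the Eisenstein class of $\mathrm{SL}_2(\Z)$, for which see Bekki and Sakamoto
\cite{bs}. That theorem involves similar products of Bernoulli numbers, without
the factors $2^{2i-1}-1$.

\section{Warmup: low degrees}\label{warmup}

Here we fix notation and deal with the parts of Theorem \ref{surj} that are not
covered by Theorem \ref{main}.

\begin{notation}
Let $V_d$ be the universal bundle over $\BSpin(d)$, so that $X_d$ is the Thom
spectrum of the rank zero virtual bundle $\RR^d-V_d$. There are maps
$X_d\to X_{d+1}\to\MSpin$, and direct sum gives maps $X_d\wedge X_e\to X_{d+e}$
compatible with the product of $\MSpin$. We write $\lambda$ for the restriction
to $X_d$ of the multiplicative orientation $\MSpin\to\ko\to\KO$ of \cite{abs}.
We write $U$ for Thom classes in ordinary cohomology, and $\ph$ for the Chern
character of the complexification. Then
\begin{equation}\label{ph}
\ph(\lambda)=U\,\hat A(V_d)=U\prod_i a(x_i),\qquad
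a(x)=\frac{x/2}{\sinh(x/2)},
\end{equation}
where the $\pm x_i$ are the Chern roots of $V_d\otimes\cc$. The map $\ph$
identifies $\pi_{4m}\ko$ with $\Z$ for even $m$, and with $2\Z$ for odd $m$.
\end{notation}

\begin{prop}\label{seven}
If $d\leq3$, then $\pi_8X_d\to\pi_8\ko$ is not surjective.
\end{prop}
\begin{proof}
We have $\hat A_2=(7p_1^2-4p_2)/5760$ and $p_2(V_d)=0$. Since $5760$ is prime
to $7$, the image lies in $7\Z$.
\end{proof}

\begin{prop}\label{low}
The map $\pi_nX_4\to\pi_n\ko$ is surjective for $n\leq4$.
\end{prop}
\begin{proof}
The classes $1$, $\eta$ and $\eta^2$ come from the bottom cell. In degree $4$
we follow \cite[Section 2]{dev}. The quaternionic Hopf bundle over $S^4$ is a
spin bundle of rank $4$, so it gives a map $C\nu\to X_4$. As $24\nu=0$, there
is a class $y\in\langle24,\nu,1\rangle\subseteq\pi_4C\nu$ of degree $\pm24$ on
the top cell. The Hopf bundle has $p_1=\pm2$, and $\hat A_1=-p_1/24$. So
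$\ph(\lambda y)=\pm2$, and $\lambda y$ is a generator.
\end{proof}

\begin{corollary}
Theorem \ref{main} implies Theorem \ref{surj}.
\end{corollary}
\begin{proof}
For $n>4$, the map $\pi_nX_4\to\pi_n\ko$ is $\pi_{n-4}\Lambda$. By Theorem
\ref{main} its cokernel vanishes at every prime, so it is zero. Now use
Propositions \ref{seven} and \ref{low} and the maps $X_4\to X_d$ for $d\geq4$.
\end{proof}

\section{Defining the brackets}\label{defining}

In this section we construct the two small Thom spectra and the brackets in
them. We then give a numerical criterion for Theorem \ref{main}.

\begin{convention}
In Sections \ref{defining}--\ref{odd}, all spectra are localized at a prime
$p$. If $p$ is odd, put $s=1$ and $P=\CP^\infty$, and let $k>0$ be a primitive
root modulo $p^2$. If $p=2$, put $s=2$, $P=\HP^\infty$ and $k=3$.
\end{convention}

Write $H^*(\CP^\infty)=\Z[x]$, and identify $H^*(\HP^\infty)$ with the subring
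$\Z[x^2]$. Let $V$ be the tautological bundle over $P$. It has real rank $2s$,
and we orient it so that its Euler class is $x^s$. There is a map
$\psi:P\to P$ with $\psi^*(x^s)=k^sx^s$. For $\CP^\infty$, it classifies
$V^{\otimes k}$. For $\HP^\infty$, it is provided by Sullivan's theorem
\cite[Chapter 5]{sullivan} that every odd square is the degree on $H^4$ of a
self-map.

\begin{construction}\label{C}
Let $C$ be the Thom spectrum of $\RR^{2s}-V$ over $P$. There is a map
$C\to X_{2s}$. For $p=2$, it comes from the spin structure on $V$. For odd $p$,
it is the inverse of the equivalence $X_2\to C$ induced by the $p$-local
homology equivalence $\BSpin(2)\to\BSO(2)$. By \eqref{ph}, the restriction of
$\lambda$ to $C$ has $\ph(\lambda)=U\,a(x)^s$.

The sphere bundle $S(V)$ has contractible total space. The Gysin cofiber
sequence therefore takes the form
\begin{equation}\label{gysin}
S^0\xrightarrow{\iota}C\xrightarrow{z}\Sigma^{2s}P_+\xrightarrow{\partial}S^1,
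\end{equation}
and $z^*y=Ux^sy$ for $y\in H^*(P)$.
\end{construction}

\begin{lemma}\label{Psi}
There is a map $\Psi:C\to C$ such that $\Psi\iota\simeq\iota$ and
$\Psi^*(Uy)=U\psi^*y$ for all $y\in H^*(P;\Z_{(p)})$.
\end{lemma}
\begin{proof}
The composite $S(V)\to P\xrightarrow{\psi}P$ is null, so it lifts to $S(V)$.
This gives a map $S(V)\to S(\psi^*V)$ over $P$. If its degree on the fibers is
$\ell$, then comparing Euler classes gives $\psi^*(x^s)=\ell x^s$. Thus
$\ell=k^s$, which is prime to $p$.

The $p$-local stable spherical fibrations of $V$ and $\psi^*V$ are therefore
equivalent, and so are their inverses. We obtain an equivalence
$C\simeq P^{\RR^{2s}-\psi^*V}$. On cohomology it is $H^*(P)$-linear, and
preserves the Thom class up to a unit of $\Z_{(p)}$. Compose it with the map
$P^{\RR^{2s}-\psi^*V}\to C$ covering $\psi$, and divide by that unit. The
result $\Psi$ has the stated effect on cohomology. It fixes $\iota$ because
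$\pi_0C=H_0C=\Z_{(p)}$.
\end{proof}

\begin{construction}\label{beta}
Since $(\Psi-1)\iota$ is null, \eqref{gysin} provides a map
\[
\beta:\Sigma^{2s}P_+\to C\qquad\text{with}\qquad \beta z\simeq\Psi-1.
\]
We also write $\beta$ for its composite with $C\to X_{2s}$.
\end{construction}

\begin{remark}
The map $\beta$ lifts the self-map $z\beta$ of $\Sigma^{2s}P_+$ through $z$. Up
to sign, it therefore belongs to the Toda bracket
$\langle z\beta,\partial,1\rangle$, written in the order used in \cite{dev}.
For $p=2$, its restriction to the bottom cell lies in $\langle8,\nu,1\rangle$.
The next proposition shows that the choices made in defining $\beta$ do not
affect the invariant that we need.
\end{remark}

\begin{notation}
Let $\tau$ be a map to $X_d$ from an even suspension of $\CP^\infty_+$ or
$\HP^\infty_+$. We define rational numbers $\mu_n(\tau)$ by
\[
\ph(\lambda\tau)=\sum_{n\geq0}\mu_n(\tau)\frac{x^n}{n!}.
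\]
\end{notation}

\begin{prop}\label{ph-beta}
We have $\ph(\lambda\beta)=\big(a(kx)^s-a(x)^s\big)/x^s$.
\end{prop}
\begin{proof}
By Construction \ref{C} and Lemma \ref{Psi},
\[
Ux^s\ph(\lambda\beta)=\ph(\lambda\beta z)=(\Psi^*-1)\big(Ua(x)^s\big)
=U\big(a(kx)^s-a(x)^s\big).\qedhere
\]
\end{proof}

To pass from $\HP^\infty$ to $\BSp$, we use the splitting theorem of Segal and
Becker \cite{segal,becker}. It states that the infinite loop map
$\Omega^\infty\Sigma^\infty\HP^\infty\to\BSp$ extending the inclusion of
$\HP^\infty$ has a homotopy section $\rho$.

\begin{prop}\label{criterion}
Suppose that there is a map $\tau:\Sigma^4\HP^\infty_+\to X_4$ such that
$\mu_{2i}(\tau)/2$ is a unit of $\Z_{(p)}$ for every $i\geq1$. Then Theorem
\ref{main} holds at $p$.
\end{prop}
\begin{proof}
Restrict $\Sigma^{-4}\tau$ to the summand $\Sigma^\infty\HP^\infty$, and form
the composite
\[
f:\BSp\xrightarrow{\rho}\Omega^\infty\Sigma^\infty\HP^\infty
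\to\Omega^\infty_0\MTSpin(4)_{(p)}.
\]
Let $g$ generate $\pi_{4i}\BSp$, and let $y=\rho_*g$, a stable homotopy class
of $\HP^\infty$. The inclusion $\HP^\infty\to\BSp$ has character
$e^x+e^{-x}-2$. Hence
\[
\ph(g)=\frac{2}{(2i)!}\langle x^{2i},y\rangle,\qquad
\ph(\Lambda_*f_*g)=\frac{\mu_{2i}(\tau)}{(2i)!}\langle x^{2i},y\rangle.
\]
So $\Lambda f$ acts on $\pi_{4i}$ as multiplication by the unit
$\mu_{2i}(\tau)/2$.

The other nonzero homotopy groups of $\BSp$ are generated by the composites
$g\eta$ and $g\eta^2$ with $i$ odd, and $\Lambda f$ commutes with
precomposition. It follows that $\Lambda f$ induces a self-equivalence of
$\BSp_{(p)}$. Precomposing $f_{(p)}$ with its inverse gives the section.
\end{proof}

We will use von Staudt's theorem in the following form
\cite[Appendix B]{milnor-stasheff}. For $m\geq1$, the number $B_{2m}/2m$ is
$p$-integral if $(p-1)\nmid2m$, while
\begin{equation}\label{staudt}
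v_p(B_{2m}/2m)=-1-v_p(2m)\qquad\text{if }(p-1)\mid2m.
\end{equation}

\section{Theorem \ref{main} at the prime $2$}\label{two}

At the prime $2$, the bracket $\beta:\Sigma^4\HP^\infty_+\to X_4$ itself
satisfies the criterion.

\begin{theorem}\label{main-2}
The map $\Lambda$ has a homotopy section after localization at $2$.
\end{theorem}
\begin{proof}
Differentiating $\frac12\coth(x/2)=\sum_{m\geq0}B_{2m}x^{2m-1}/(2m)!$ gives
\[
a(x)^2=-\sum_{m\geq0}(2m-1)B_{2m}\frac{x^{2m}}{(2m)!}.
\]
By Proposition \ref{ph-beta},
\[
\mu_{2m-2}(\beta)=-(9^m-1)\frac{B_{2m}}{2m}\qquad(m\geq1).
\]
Now $v_2(9^m-1)=3+v_2(m)$, and $v_2(B_{2m}/2m)=-2-v_2(m)$ by \eqref{staudt}.
So $\mu_{2m-2}(\beta)/2$ is a unit, and Proposition \ref{criterion} applies.
\end{proof}

\section{Theorem \ref{main} at odd primes}\label{odd}

We now complete the proof of Theorem \ref{main} by showing:

\begin{theorem}\label{main-odd}
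The map $\Lambda$ has a homotopy section after localization at any odd prime.
\end{theorem}

Throughout this section $p$ is odd and $h=(p-1)/2$. The bracket $\beta$ misses
the generator of $\pi_{4m}\ko$ when $p\mid c_m$. However, it lands in $X_2$,
which leaves room for one multiplication. Theorem \ref{gcd} will show that one
is enough.

\subsection{The numbers $A(m,2)$}

By \eqref{staudt}, every $c_i$ is odd, and $p\nmid c_i$ when $h\mid i$. If
$h\nmid i$, Kummer's congruence \cite[Corollary 5.14]{washington} says that
$B_{2i}/2i$ modulo $p$ depends only on $i$ modulo $h$. The same is true of
$2^{2i-1}-1$. So whether $p$ divides $c_i$ depends only on $i$ modulo $h$.

It follows that if $p$ divides $A(m,2)$, then it also divides $A(m_0,2)$, where
$m_0$ is the least nonnegative residue of $m$ modulo $h$. Since $c_0=c_1=1$,
Theorem \ref{gcd} will follow once we derive a contradiction from the following
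assumption.

\begin{convention}\label{assume}
In this subsection we suppose that $2\leq m\leq h-1$, and that $p\mid c_ic_j$
whenever $i+j=m$. We put $n=2m-2$, and write $[F]$ for the coefficient of $x^n$
in a Laurent series $F$. Congruences are modulo $p\Z_{(p)}$.
\end{convention}

The first step replaces $1/\sinh$ by a function with no pole at the origin.

\begin{lemma}\label{sech}
For all integers $u$ and $v$, we have $[\sech(ux)\sech(vx)]\equiv0$.
\end{lemma}
\begin{proof}
Write
\[
\frac1{\sinh x}=\sum_{i\geq0}f_ix^{2i-1},\quad
\coth x=\sum_{j\geq0}g_jx^{2j-1},\quad
\tanh x=\sum_{j\geq1}(2^{2j}-1)g_jx^{2j-1},
\]
where $f_i=(2-2^{2i})B_{2i}/(2i)!$ and $g_j=2^{2j}B_{2j}/(2j)!$. Since
$2m\leq p-3$, these numbers are $p$-integral for $i,j\leq m$, and $f_i$ is a
unit multiple of $c_i$. Thus $f_if_j\equiv0$ whenever $i+j=m$. In particular,
$f_m\equiv0$.

Put $R(y)=\sum_{i+j=m}f_ig_jy^{2j-1}$. Taking the coefficient of $x^n$ in
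\[
\frac{1}{\sinh(yx)\sinh((y+1)x)}=\frac{\coth(yx)-\coth((y+1)x)}{\sinh x}
\]
gives
\[
\sum_{i+j=m}f_if_j\,y^{2i-1}(y+1)^{2j-1}=R(y)-R(y+1).
\]
So the reduction $\bar R\in\FF_p(y)$ satisfies $\bar R(y)=\bar R(y+1)$. Since
$f_m\equiv0$, it is an odd polynomial, and its degree is less than $p$. It
vanishes at $0$, hence on all of $\FF_p$, hence identically. Therefore
$f_ig_j\equiv0$ whenever $i+j=m$.

Finally, the identity
$\sech(ux)\sech(vx)=(\tanh(ux)-\tanh(vx))/\sinh((u-v)x)$ gives
\[
[\sech(ux)\sech(vx)]=\sum_{\substack{i+j=m\\ j\geq1}}
(2^{2j}-1)f_ig_j\,(u-v)^{2i}\,\frac{u^{2j-1}-v^{2j-1}}{u-v}.
\]
This is an identity of polynomials in $u$ and $v$, and the right side has
coefficients in $p\Z_{(p)}$.
\end{proof}

The second step converts this into an orthogonality relation. Define an even
function $\epsilon:\FF_p\to\{\pm1\}$ by $\epsilon(r)=(-1)^r$ for
$-h\leq r\leq h$.

\begin{lemma}\label{orth}
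For every $w\in\FF_p$, we have
$\sum_{r=1}^h\epsilon(r)\epsilon(wr)\,r^n\equiv0$.
\end{lemma}
\begin{proof}
Put $q=e^x$ and $t_u=q^u+q^{-u}$. Let $I\subseteq\cc(q)$ be the additive group
generated by the functions $1/(t_ut_v)$ for $u,v\in\Z$. By Lemma \ref{sech},
$[F]\equiv0$ for all $F\in I$.

Let $u\geq0$ and $v\geq1$ be coprime and of opposite parity. The zeros of $t_v$
are the roots of $q^{2v}=-1$, and they are simple. None is a zero of $t_u$,
since that would give $(-1)^u=q^{2uv}=(-1)^v$. Let $D(u,v)\in\cc(q)$ be the sum
of the principal parts of $1/(t_ut_v)$ at the zeros of $t_v$. Then
\[
D(0,1)=\frac1{t_0t_1},\qquad
D(u,v)+D(v,u)=\frac1{t_ut_v}\quad(u\geq1),
\]
because a rational function vanishing at infinity is the sum of its principal
parts. Also $t_{u-2v}=-t_u$ at the zeros of $t_v$, so
\[
D(u,v)=-D(|u-2v|,v).
\]
These relations show that $D(u,v)\in I$, by induction on $u+v$. If $u=0$, then
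$v=1$. If $u>v$, the last relation lowers $u+v$. If $0<u<v$, use
$D(u,v)=1/(t_ut_v)+D(|v-2u|,u)$.

Now put
\[
N_w=\sum_{r=-h}^h\epsilon(r)\epsilon(wr)q^{2r}.
\]
We claim that $N_w/(2t_p)\in I$. We use the telescoping identity
\begin{equation}\label{telescope}
(y+y^{-1})\sum_{r=-h}^h(-1)^ry^{2r}=(-1)^h(y^p+y^{-p}).
\end{equation}
Taking $y=q$ gives $N_0/(2t_p)=\pm1/(t_0t_1)$, which is the claim for $w=0$.

For $w\neq0$, choose an even integer $u>0$ with $uw=1$ in $\FF_p$. Let $q$ be a
zero of $t_p$. Then $\zeta=-q^2$ satisfies $\zeta^p=1$. Putting $y=\zeta^{u/2}$,
we find
\[
N_w(q)=\sum_{r\in\FF_p}\epsilon(wr)\zeta^r=\sum_{r=-h}^h(-1)^ry^{2r},
\qquad t_u(q)=(-1)^{u/2}(y+y^{-1}).
\]
By \eqref{telescope}, $t_uN_w=2(-1)^{h+u/2}$ at every zero of $t_p$. The
function $N_w/t_p$ vanishes at $0$ and $\infty$, and has poles only at these
zeros. Hence $N_w/(2t_p)=\pm D(u,p)$, which proves the claim.

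We conclude that $[N_w/t_p]\equiv0$. The coefficients of $N_w$ and $t_p$ up to
$x^n$ are $p$-integral, and $t_p=2\cosh(px)\equiv2$ in this range. Therefore
\[
0\equiv[N_w]=\frac{2^{n+1}}{n!}\sum_{r=1}^h\epsilon(r)\epsilon(wr)\,r^n.
\qedhere
\]
\end{proof}

Let $\Gamma=\FF_p^\times/\{\pm1\}$, a group of order $h$. For $w\in\FF_p$,
define $\epsilon_w:\Gamma\to\{\pm1\}$ by $\epsilon_w(r)=\epsilon(wr)$.

\begin{lemma}\label{span}
The functions $\epsilon_w$ span the space of all functions $\Gamma\to\cc$.
\end{lemma}
\begin{proof}
Their span is invariant under translation by $\Gamma$, and it contains the
constant function $\epsilon_0$. So it suffices to show that
$\sum_{r=1}^h\epsilon(r)\chi(r)\neq0$ for each nontrivial even Dirichlet
character $\chi$ modulo $p$.

Let $\chi_4$ be the nontrivial character modulo $4$. Then $\theta=\chi\chi_4$
is odd and primitive of conductor $4p$. By Dirichlet's nonvanishing theorem
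\cite[Corollary 4.4 and Theorem 4.9]{washington}, the number
$B_{1,\theta}=\frac1{4p}\sum_{b=1}^{4p}b\,\theta(b)$ is nonzero. Since
$\theta(b+2p)=-\theta(b)$, we have
\[
B_{1,\theta}=-\frac12\sum_{b=1}^{2p}\theta(b)
=-\frac12\sum_{r=-h}^h\theta(p+2r)
=-\chi_4(p)\chi(2)\sum_{r=1}^h\epsilon(r)\chi(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcd}]
Consider the nondegenerate bilinear form
\[
\langle\varphi,\varphi'\rangle=\sum_{r\in\Gamma}\varphi(r)\varphi'(r)\,r^n
\]
on functions $\Gamma\to\FF_p$. For $v\neq0$, Lemma \ref{orth} gives
$\langle\epsilon_v,\epsilon_w\rangle
=v^{-n}\langle\epsilon_1,\epsilon_{w/v}\rangle=0$.
Also $\langle\epsilon_0,\epsilon_0\rangle=0$, because $0<n<p-1$. So the
reductions of the $\epsilon_w$ span a totally isotropic subspace, which has
dimension at most $h/2$.

By Lemma \ref{span}, we can choose $h$ of the $\epsilon_w$ that are linearly
independent over $\cc$. They form an $h\times h$ matrix with entries $\pm1$ and
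determinant $\delta\neq0$. Its corank modulo $p$ is at least $h/2$, so
$v_p(\delta)\geq h/2$. Hadamard's inequality now gives
\[
p^{h/2}\leq|\delta|\leq h^{h/2}.
\]
This is impossible, since $h<p$. So the assumption of Convention \ref{assume}
never holds, and $A(m,2)=1$ for all $m$. The last assertion of the theorem
follows because $c_0=1$.
\end{proof}

\subsection{Products of brackets}

We have $a(x)=\sum_{m\geq0}(2^{1-2m}-1)B_{2m}x^{2m}/(2m)!$. By Proposition
\ref{ph-beta}, the bracket $\beta:\Sigma^2\CP^\infty_+\to X_2$ has
$\mu_{2m}(\beta)=0$ and
\[
\phi_m:=\mu_{2m-1}(\beta)=(k^{2m}-1)(2^{1-2m}-1)\frac{B_{2m}}{2m}
\qquad(m\geq1).
\]
This is a $p$-local unit times $c_m$. Indeed, $k^{2m}-1$ is a unit if
$h\nmid m$. If $h\mid m$, its valuation is $1+v_p(m)$, which cancels the
denominator in \eqref{staudt}.

For an integer $u$, let $\psi_u$ denote the self-map of $\CP^\infty$ with
$\psi_u^*x=ux$.

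\begin{lemma}\label{each}
For each $m$ with $2\leq m\leq h+1$, there is a map
$\tau_m:\Sigma^4\CP^\infty_+\to X_4$ such that $\mu_{2m-2}(\tau_m)$ is a unit.
\end{lemma}
\begin{proof}
First suppose that $p\nmid c_m$. The stable splitting of $\CP^1_+$ and the
multiplication of $\CP^\infty$ give a stable map
\[
S^2\wedge\CP^\infty_+\to(\CP^1\times\CP^\infty)_+\to\CP^\infty_+,
\]
which acts on cohomology as $d/dx$. Let $\tau_m$ be its double suspension,
followed by $\beta$ and $X_2\to X_4$. Then $\mu_{2m-2}(\tau_m)=\phi_m$ is a
unit.

Now suppose that $p\mid c_m$. For $1\leq u\leq p-1$, consider the composite
\[
\Sigma^4\CP^\infty_+\xrightarrow{(1,\psi_u)}
\Sigma^2\CP^\infty_+\wedge\Sigma^2\CP^\infty_+
\xrightarrow{\beta\wedge\beta}X_2\wedge X_2\to X_4.
\]
Since $\lambda$ is multiplicative, the value of $\mu_{2m-2}$ on this map is
\[
\sum_{\substack{i+j=m\\ i,j\geq1}}\binom{2m-2}{2i-1}\phi_i\phi_j\,u^{2j-1}.
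\]
The binomial coefficients are units because $2m-2\leq p-1$. By Theorem
\ref{gcd}, one of the products $\phi_i\phi_j$ is a unit. So this polynomial in
$u$ is nonzero modulo $p$. Its degree is at most $p-2$, so it takes a unit
value at some $1\leq u\leq p-1$. Let $\tau_m$ be the corresponding composite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-odd}]
On any finite skeleton of $\CP^\infty$, the character of a $p$-local $K$-theory
class is a $\Z_{(p)}$-linear combination of the series $e^{jx}$ with $j\in\Z$.
Hence the numbers $\mu_n(\tau_m)$ lie in $\Z_{(p)}$, and for $n\geq1$ their
residues modulo $p$ depend only on $n$ modulo $p-1$. Put
\[
\tau'=\sum_{m=2}^{h+1}\ \sum_{u=1}^{p-1}u^{2-2m}\,\tau_m\circ\Sigma^4\psi_u.
\]
For $i\geq1$, we have
\[
\mu_{2i}(\tau')=\sum_{m=2}^{h+1}\mu_{2i}(\tau_m)\sum_{u=1}^{p-1}u^{2i+2-2m}.
\]
Exactly one $m$ in this range satisfies $2m-2\equiv2i\pmod{p-1}$. The inner sum
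is $-1$ modulo $p$ for this $m$, and $0$ for the others. So
$\mu_{2i}(\tau')\equiv-\mu_{2m-2}(\tau_m)$ is a unit, by Lemma \ref{each}.

The transfer $\Sigma^\infty\HP^\infty_+\to\Sigma^\infty\CP^\infty_+$ of the
$S^2$-bundle $\CP^\infty\to\HP^\infty$ pulls $x^{2i}$ back to
$\chi(S^2)x^{2i}=2x^{2i}$; see \cite{bg}. Let $\tau$ be its fourfold suspension
followed by $\tau'$. Then $\mu_{2i}(\tau)/2=\mu_{2i}(\tau')$, and Proposition
\ref{criterion} applies.
\end{proof}

\section{Applications}\label{apps}

We finish with three geometric consequences of Theorems \ref{surj} and
\ref{main}. Spectra are no longer localized.

\subsection{Vector fields}

The signature of a manifold with many independent vector fields is divisible by
a large power of $2$; see \cite[Chapter IV, \S2]{lm}. There is no such
restriction on the $\hat A$-genus, even when the vector fields span a subbundle
of codimension four.

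\begin{corollary}
For each $m\geq2$, there is a closed connected spin $4m$-manifold with $4m-4$
everywhere linearly independent vector fields whose $\hat A$-genus is $1$ if
$m$ is even, and $2$ if $m$ is odd.
\end{corollary}
\begin{proof}
By Theorem \ref{surj} and the Pontryagin-Thom construction, there is a closed
spin manifold $M$ with this $\hat A$-genus such that $TM$ is stably isomorphic
to a spin bundle $V$ of rank $4$. Taking connected sums, we may assume that $M$
is connected. Since $w_{4m}(M)=0$, its Euler characteristic is even. Further
connected sums with $S^1\times S^{4m-1}$ or $S^2\times S^{4m-2}$ make it zero,
and preserve the other properties.

The lifts of $M\to\BSO$ to $\BSO(4m)$ form a torsor under $H^{4m}(M;\Z)=\Z$,
and a generator changes the Euler number by $\pm2$. Both $TM$ and
$V\oplus\RR^{4m-4}$ have Euler number zero, so they are isomorphic.
\end{proof}

By Proposition \ref{seven}, the statement with $4m-3$ vector fields fails for
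$m=2$.

\subsection{Families of $4$-manifolds}

Let $W_g$ be the connected sum of $g$ copies of $S^2\times S^2$, and let
$\mathcal M=\operatorname{hocolim}_g B\mathrm{Diff}(W_g,D^4)$. Galatius and
Randal-Williams \cite[Theorem 1.5]{grw} proved that the parametrized
Pontryagin-Thom map $\mathcal M\to\Omega^\infty_0\MTSpin(4)$ is an integral
homology equivalence. By the family index theorem \cite{as}, its composite with
$\Lambda$ classifies the quaternionic index bundle of the fiberwise Dirac
operator over any finite complex.

\begin{corollary}\label{families}
The index map $\mathcal M\to\BSp$ is surjective on integral homology. In
particular, the symplectic Pontryagin classes of the index bundle are
algebraically independent in $H^*(\mathcal M;\FF_p)$ for every prime $p$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the map $\Lambda$ is surjective on homology with
coefficients in $\Z_{(p)}$, and injective on cohomology with coefficients in
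$\FF_p$, for every $p$.
\end{proof}

\begin{corollary}
For each $m\geq2$, there is an integer $g$ and a smooth spin fiber bundle
$W_g\to E\to N$ over a closed stably framed $(4m-4)$-manifold such that the
Atiyah-Bott-Shapiro invariant of $E$ generates $\pi_{4m}\ko$.
\end{corollary}
\begin{proof}
Choose $y:S^{4m-4}\to\Omega^\infty_0\MTSpin(4)$ such that $\Lambda y$ is a
generator. A homology equivalence induces an isomorphism on framed bordism, so
$y$ is framed bordant to a map factoring through some
$N\to B\mathrm{Diff}(W_g,D^4)$. Let $E$ be the associated bundle. Its invariant
is the pairing of the index class in $\KO^{-4}(N)$ with the fundamental class
of $N$. By bordism invariance, this is $\Lambda y$.
\end{proof}

\subsection{Secondary Rosenberg indices}

Because Theorem \ref{main} gives sections of spaces, it also applies with
coefficients.

\begin{prop}\label{coefficients}
Let $Y$ be a CW complex of dimension $\ell$. The map
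$\pi_j(X_d\wedge Y_+)\to\KO_j(Y)$ is surjective for $d\geq4$ and
$j\geq2\ell+5$.
\end{prop}
\begin{proof}
We may assume that $d=4$, and that $Y$ is a finite polyhedron in
$\RR^{2\ell+1}$. By Alexander duality, its complement has suspension spectrum
$\Sigma^{2\ell}D(Y_+)$. So $\Sigma^{j-4}D(Y_+)\simeq\Sigma^\infty K$ for a
connected finite complex $K$. The map in question is then the homomorphism
\[
\Lambda_*:[K,\Omega^\infty_0\MTSpin(4)]\to[K,\BSp].
\]
By Theorem \ref{main}, its localization at every prime is surjective.
\end{proof}

Let $M$ be a closed connected spin manifold of dimension $2n\geq6$, and let
$\pi_1M\to G$ be a split surjection. Suppose that the space $\mathcal R^+(M)$
of metrics of positive scalar curvature contains a metric $g_0$. The secondary
Rosenberg index is a map
\begin{equation}\label{inddiff}
\pi_i(\mathcal R^+(M),g_0)\to\KO_{2n+1+i}(C^*_rG).
\end{equation}
Ebert and Randal-Williams \cite[Theorem A and Section 1.1.2]{erw} proved that
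its image contains the image of
\[
\pi_{2n+1+i}(X_{2n}\wedge BG_+)\to\KO_{2n+1+i}(BG)\to\KO_{2n+1+i}(C^*_rG),
\]
where the second map is assembly. For torsion-free groups satisfying the
Baum-Connes conjecture, they deduced surjectivity statements after
rationalization, or after stabilization by a Bott manifold. In high degrees,
neither operation is needed.

\begin{corollary}
Suppose that $BG$ has a model of dimension $\ell$, and that $i\geq0$ satisfies
$i\geq2\ell+4-2n$. Then the image of \eqref{inddiff} contains the image of the
assembly map. If $G$ satisfies the Baum-Connes conjecture, then \eqref{inddiff}
is surjective.
\end{corollary}
\begin{proof}
The first statement follows from Proposition \ref{coefficients}. The group $G$
is torsion-free because $BG$ is finite-dimensional, so the Baum-Connes
conjecture for $G$ says that this assembly map is an isomorphism.
\end{proof}

\end{document}
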